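\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\wild}{\lozenge}
\def\dd{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\LCEW}{\mathsf{LCEW}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hT}{\widehat{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Longest Common Extensions with Wildcards:\\ Beyond the $nG/t$ Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a string of length $n$ with $D$ wildcards that form $G$ maximal contiguous groups. Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya showed how to answer longest common extension queries on such a string in $\cO(t)$ time, using $\cO(nG/t)$ space and $\tO(nG/t)$ preprocessing time. They proved a conditional lower bound of $nG/t^4$ for general data structures and asked for a tight one.

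We show that their trade-off can be improved by a polynomial factor. For every $\eps>0$ there is $c>0$ such that, if $G\ge n^\eps$, every query time $t\le G$ is attainable with $\cO(n)+\tO(nG/t^{1+c})$ space and $\tO(n^{1+\eps}+nG/t^{1+c})$ preprocessing time. In particular, linear space suffices for query time $G^{1-\Omega(1)}$. We then show that no fixed power of $t$ is the right answer: for every $k\ge2$, space and preprocessing time $\cO(nD/t^k)$ suffice when $\log^{C}n\le t\le D^{1/(C(k\log k)^2)}$, where $C$ is an absolute constant. All our data structures are deterministic.

The main tool is a new data structure for the entries of a thin matrix product. It builds on the work of Alman and Vassilevska Williams, but replaces Sch\"onhage's identity by one derived from an error-correcting code. As applications, we obtain polynomially faster algorithms for approximate pattern matching, periodicity arrays, and maximal palindromes in strings with wildcards.
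\end{abstract}

\section{Introduction}

A \emph{longest common extension} ($\LCE$) query specifies two positions of a string $T$ and asks how far the suffixes starting there agree. For an ordinary string of length $n$, constant query time is possible in $\cO(n)$ space~\cite{HT84}. The problem becomes much harder when $T$ may contain \emph{wildcards} $\wild$, which match any character, because matching is then not transitive. We write $\LCEW$ for this variant.

Its complexity is usually measured by the number $D$ of wildcards, or by the number $G\le D$ of \emph{groups}, that is, maximal runs of wildcards. The kangaroo jumps of Landau and Vishkin~\cite{LV86} give query time $\cO(G)$ in linear space. Constant query time was achieved in $\cO(nD)$ space by Blanchet-Sadri and Lazarow~\cite{BL13}, and in $\cO(nG)$ space by Crochemore et al.~\cite{Cro15}. Iliopoulos and Radoszewski~\cite{IR16} obtained query time $\cO(t)$ in $\cO(n^2/t)$ space. The best trade-off we know of is due to Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya~\cite[Theorem~1]{BBCES}: for each $t\in[1\dd G]$, query time $\cO(t)$ with $\cO(nG/t)$ space and $\cO(n(G/t)\log n)$ construction time.

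Bathie et al.\ also gave evidence that little more can be gained. Their construction time is conditionally optimal among combinatorial data structures. For general data structures, they derived lower bounds of essentially $nG/t^4$ on the construction time from the 3SUM Conjecture, and on the space from the Strong Set-Disjointness Conjecture. They left open whether there is a tight lower bound for general data structures.

The first of these conjectures was recently refuted by Alman and Vassilevska Williams~\cite{AV26}. Their work includes a data structure for the entries of the product of an $N\times d$ and a $d\times N$ matrix. For $N\ge d^{18}$, it has construction time $\cO(N^2/d^{0.063})$ and query time $\cO(d^{0.437})$. Majdoddin~\cite{Maj26} improved these exponents to $0.092$ and $0.403$. Karingula and Lovett~\cite{KL26} simplified the underlying recursion, and Chan et al.~\cite{CIMY26} gave an approach to 3SUM through subset convolution. These results make it natural to ask again what the true trade-off for $\LCEW$ is.

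\subsection{Our Results}

Our first result improves the exponent of $t$ along the entire trade-off curve. Throughout, $\tO(\cdot)$ hides factors polylogarithmic in the input size.

\begin{theorem}\label{thm:groups}
For every constant $\eps>0$ there is a constant $c\in(0,1]$ with the following property. Let $T$ be a string of length $n$ with $G\ge n^\eps$ groups of wildcards. For each $t\in[1\dd G]$, there is a deterministic data structure that:
\begin{itemize}
\item occupies $\cO(n)+\tO(nG/t^{1+c})$ space,
\item is constructed in $\tO(n^{1+\eps}+nG/t^{1+c})$ time,
\item answers $\LCEW$ queries on $T$ in $\cO(t)$ time.
\end{itemize}
\end{theorem}

If $G=n^{o(1)}$, the bounds of~\cite{BBCES} are already $n^{1+o(1)}$, so no polynomial gain is possible. Taking $t=\lceil G^{1-c/3}\rceil$ in Theorem~\ref{thm:groups}, we beat kangaroo jumping without using more space.

\begin{corollary}\label{cor:linear}
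If $G\ge n^\eps$, then $\LCEW$ queries can be answered in $\cO(G^{1-c/3})$ time by a data structure of size $\cO(n)$.
\end{corollary}

The constant $c$ is small, and one might expect the best exponent of $t$ to lie somewhere between $1$ and $4$. Our second result shows that it is unbounded.

\begin{theorem}\label{thm:wild}
There is an absolute constant $C$ with the following property. Let $T$ be a string of length $n$ with at most $D\le n$ wildcards. Let $k\ge2$ and $t\ge\log^C n$ be integers with $t^{C(k\log k)^2}\le D$. There is a deterministic data structure that is constructed in $\cO(nD/t^k)$ time and space and answers $\LCEW$ queries on $T$ in $\cO(t)$ time.
\end{theorem}

The lower bounds of~\cite{BBCES} are stated for strings with a bounded number of wildcards, so for $k=5$ and small $t$ we go below them (Section~\ref{sec:lower}). Moreover, $k$ need not be constant. If $\lambda=\log D/\log t$ is large enough, then $k=\lfloor\sqrt{\lambda/C}/\log\lambda\rfloor$ gives space and construction time
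\[
 nD\big/2^{\Omega(\sqrt{\log D\,\log t}\,/\log\lambda)}.
\]
For example, every string admits polylogarithmic query time in $n^2/2^{\Omega(\sqrt{\log n/\log\log n})}$ space. For this query time, the earlier trade-offs save only a polylogarithmic factor over $n^2$ in the worst case. See Table~\ref{tab:overview}.

\begin{table}[ht]
\centering\small
\caption{Data structures for $\LCEW$.}\label{tab:overview}
\begin{tabular}{llll}
\toprule
Source & Space & Query time & Range\\
\midrule
Kangaroo jumps~\cite{LV86} & $\cO(n)$ & $\cO(G)$ &\\
Crochemore et al.~\cite{Cro15} & $\cO(nG)$ & $\cO(1)$ &\\
Iliopoulos, Radoszewski~\cite{IR16} & $\cO(n^2/t)$ & $\cO(t)$ & $t\le n$\\
Bathie et al.~\cite{BBCES} & $\cO(nG/t)$ & $\cO(t)$ & $t\le G$\\
\textbf{Theorem~\ref{thm:groups}} & $\cO(n)+\tO(nG/t^{1+c})$ & $\cO(t)$ & $t\le G$, $G\ge n^\eps$\\
\textbf{Corollary~\ref{cor:linear}} & $\cO(n)$ & $\cO(G^{1-c/3})$ & $G\ge n^\eps$\\
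\textbf{Theorem~\ref{thm:wild}} & $\cO(nD/t^k)$ & $\cO(t)$ & $\log^Cn\le t\le D^{1/(C(k\log k)^2)}$\\
\bottomrule
\end{tabular}
\end{table}

Both theorems use the following oracle for inner products.

\begin{theorem}\label{thm:ip}
There is an absolute constant $C_0$ with the following property. Let $k\ge2$, $d\ge t\ge C_0k^3$, and $N_1,N_2\ge d^{C_0k\log^2k}$. Suppose we are given $N_1$ left and $N_2$ right vectors in $\Z^d$, with entries of magnitude $(N_1N_2)^{\cO(1)}$. In $\tO(N_1N_2/t^k)$ deterministic time and space, we can construct a data structure that returns the inner product of any left and any right vector in $\cO(t\log d)$ time.
\end{theorem}

The recursion behind Theorem~\ref{thm:ip} is that of~\cite{AV26}, in the form given by~\cite{KL26}: each output is a short sum of \emph{shared} products, minus a \emph{private} inner product of smaller dimension. The rule of~\cite{KL26}, built from Sch\"onhage's identity~\cite{Sch81}, uses six shared products per output and saves a factor $\kappa/6$ at size $2^{\Theta(\kappa)}$. Iterating it can also yield a saving of $t^k$, but done directly this requires $\kappa$, and hence $\log N/\log d$, to be exponential in $k$. Our contribution is a new identity, for which this ratio is only $\cO(k\log^2k)$. It draws on combinatorial designs~\cite{NW94} and matching vector codes~\cite{DGY11}. We do not improve the exponents of~\cite{AV26,Maj26} for moderately thin matrices.

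Theorem~\ref{thm:wild} follows from the oracle by a periodicity argument. Theorem~\ref{thm:groups} needs more, because a fragment with few groups can be very long. We handle such fragments by amplifying the non-rigidity of Fourier matrices, due to Dvir and Liu~\cite{DL20}, into a polynomially smaller sketch of a convolution.

We do not determine the optimal trade-off. In particular, we do not know whether $D$ can be replaced by $G$ in Theorem~\ref{thm:wild}, whether $\tO(n+nG/t^2)$ space suffices for all $t$, or whether query time $n^{o(1)}$ is possible in $n^{2-\Omega(1)}$ space. Our constants are far too large for practical use.

\paragraph{Applications.}
For $G\ge n^\eps$, we compute the prefix, border, and period arrays of a string with wildcards in $nG^{1/2-\Omega(1)}$ time, compared with $\cO(n\sqrt G\log n)$ in~\cite{BBCES}. We obtain a similar gain for pattern matching with errors. We also find all maximal palindromes in $n^{3/2-\Omega(1)}$ time, as asked by Amir et al.~\cite{ABIS26}.

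\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{0,\dots,a-1\}$, and logarithms are binary. Strings are indexed from $1$, and $T[i\dd j)$ denotes $T[i]\cdots T[j-1]$. Two characters \emph{match} if they are equal or one of them is $\wild$. For strings of equal length, $X\sim Y$ means that they match at every position. The value $\LCEW(i,j)$ is the largest $\ell\le n+1-\max(i,j)$ with $T[i\dd i+\ell)\sim T[j\dd j+\ell)$; we allow the argument $n+1$. The value $\LCE$ is defined with equality in place of $\sim$.

We use the word RAM with words of logarithmic size and assume that $n$ is sufficiently large. After sorting the letters, we may assume that they lie in $[1\dd n]$ and that $\wild=0$.

\begin{fact}[\cite{CC07}]\label{fact:cc}
Let $\phi(x)=(x^3,-2x^2,x)$ and $\psi(y)=(y,y^2,y^3)$, so that $\langle\phi(x),\psi(y)\rangle=xy(x-y)^2$. Then $X\sim Y$ if and only if $\sum_i\langle\phi(X[i]),\psi(Y[i])\rangle=0$. All fragments of $T$ that match a given pattern can be found in $\tO(n)$ time.
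\end{fact}

\begin{fact}[Kangaroo jumps~\cite{LV86,BBCES}]\label{fact:kangaroo}
With $\cO(n)$ space and $\tO(n)$ preprocessing time, $\min(h,\LCEW(i,j))$ can be computed in $\cO(1+g)$ time, where $g$ is the number of groups that intersect $T[i\dd i+h)$ or $T[j\dd j+h)$.
\end{fact}

\paragraph{Algebraic tools.}
We use near-linear time multiplication, multipoint evaluation, and interpolation of polynomials over prime fields, together with the following three results.

\begin{fact}[Coppersmith~\cite{Cop82}; see also~\cite{Wil18}]\label{fact:cop}
Over a prime field whose elements fit in $\cO(1)$ words, an $N\times d$ and a $d\times N$ matrix with $d\le N^{0.1}$ can be multiplied in $\tO(N^2)$ time.
\end{fact}

Hence an $N_1\times d$ and a $d\times N_2$ matrix can always be multiplied in time
\begin{equation}\label{eq:mm}
\tO\big(N_1N_2+(N_1+N_2)d^{11}\big).
\end{equation}
Indeed, we multiply naively if $\min(N_1,N_2)<d^{10}$, and otherwise cut the output into squares of side $d^{10}$.

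\begin{fact}[A consequence of the Siegel--Walfisz theorem~\cite{Dav}]\label{fact:primes}
For every constant $A$, all sufficiently large $M$, and every $p\le\log^AM$, the interval $(M,2M]$ contains at least $A$ primes congruent to $1$ modulo $p$.
\end{fact}

A sieve finds these primes in $\tO(M)$ time. An integer of magnitude $M^{\cO(1)}$ is recovered from its residues modulo $\cO(1)$ of them.

\begin{fact}[Dvir and Liu~\cite{DL20}]\label{fact:dl}
Let $\eta,\theta>0$. For all sufficiently large $q$, the Fourier matrix $F=(\zeta^{xy})_{x,y\in[q]}$, where $\zeta=\exp(2\pi\mathrm{i}/q)$, is the sum of a complex matrix of rank at most $\eta q$ and a complex matrix with at most $q^\theta$ non-zero entries in each row.
\end{fact}

\section{An Oracle for Inner Products}\label{sec:ip}

This section establishes Theorem~\ref{thm:ip}. Fix a power of two $p\ge64$ and an integer $w\ge1$, and let $\nu=pw$. Let $\F$ be a prime field with a primitive $p$-th root of unity $\omega$.

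\subsection{A Family of Subgroups}

\begin{lemma}\label{lem:code}
There is a set $\cC\subseteq[128]^{[w]\times[p]}$ of $L=2^{\nu/16}$ words, any two of which agree in at most $\nu/16$ positions.
\end{lemma}
\begin{proof}
We use the bound $\binom ab\le(3a/b)^b$. The fraction of all words that agree with a given word in at least $\nu/16$ positions is at most $\binom{\nu}{\nu/16}128^{-\nu/16}\le(48/128)^{\nu/16}<1/L$. So a greedy choice finds $L$ words.
\end{proof}

Consider the groups $H=\Z_p^w$ and $\Gamma=\Z_p^{[w]\times[p]\times[128]}$. We identify $\Z_p$ with $[p]$ and partition $H$ into
\[
R=\Big\{\rho\in[p]^w:\sum_r\rho_r\le\nu/16\Big\}\qquad\text{and}\qquad E=H\setminus R,
\]
where the sum is taken over the integers. Then
\begin{equation}\label{eq:sizes}
|R|\le\binom{\nu/16+w}{w}\le\big(3(p/16+1)\big)^w\le(p/4)^w,\qquad |E|\ge\tfrac34p^w.
\end{equation}

For $c\in\cC$, define an injective homomorphism $\iota_c:H\to\Gamma$ as follows. The vector $\iota_c(\alpha)$ has the value $\alpha_r$ at coordinate $(r,s,c_{r,s})$, for all $r\in[w]$ and $s\in[p]$, and is zero elsewhere. For $e\in E$, let $v_{c,e}\in\Gamma$ be the indicator vector of $\{(r,s,c_{r,s}):r\in[w],\ s<e_r\}$.

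\begin{lemma}\label{lem:freq}
For all $c,c'\in\cC$ and $e\in E$, there is $\rho\in H$ such that $v_{c',e}\cdot\iota_c(\alpha)=\rho\cdot\alpha$ for all $\alpha\in H$. If $c'=c$, then $\rho=e$. Otherwise, $\rho\in R$.
\end{lemma}
\begin{proof}
The equality holds with $\rho_r=|\{s<e_r:c_{r,s}=c'_{r,s}\}|$. This is $e_r$ if $c'=c$. Otherwise, $\sum_r\rho_r\le\nu/16$ by Lemma~\ref{lem:code}.
\end{proof}

\subsection{The Identity}

Each subgroup $\iota_c(H)$ has $K=|\Gamma|/p^w$ cosets. Number them arbitrarily, and let $\kappa_c(I)\in[K]$ be the number of the coset that contains $I\in\Gamma$. Take $LK$ left vectors $x_{c,i}$ and $K$ right vectors $y_j$ in $\F^{E\times E}$, where $c\in\cC$ and $i,j\in[K]$. For $I,J\in\Gamma$, let $\chi_{c,e,e'}(I,J)=\omega^{v_{c,e}\cdot J-v_{c,e'}\cdot I}$ and
\begin{align*}
f(I,J)&=\sum_{c'\in\cC}\ \sum_{e,e'\in E}x_{c',\kappa_{c'}(I)}[e,e']\;\chi_{c',e,e'}(I,J),\\
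g(I,J)&=\sum_{c'\in\cC}\ \sum_{e,e'\in E}y_{\kappa_{c'}(J)}[e,e']\;\chi_{c',e,e'}(I,J)^{-1}.
\end{align*}
Thus $f(I,J)$ is linear in the left vectors and $g(I,J)$ is linear in the right vectors. The $|\Gamma|^2$ products $f(I,J)g(I,J)$ are the shared products.

\begin{lemma}\label{lem:identity}
For every $(c,i,j)\in\cC\times[K]\times[K]$, there are vectors $x',y'\in\F^{R\times R}$, depending linearly on the left vectors and on the right vectors, respectively, such that
\begin{equation}\label{eq:identity}
\langle x_{c,i},y_j\rangle=p^{-2w}\sum_{\kappa_c(I)=i}\ \sum_{\kappa_c(J)=j}f(I,J)\,g(I,J)\;-\;\langle x',y'\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Choose representatives $I_0,J_0$ of the two cosets, and write $I=I_0+\iota_c(\alpha)$ and $J=J_0+\iota_c(\beta)$. As functions of $(\alpha,\beta)\in H^2$, the forms $f$ and $g$ have unique expansions
\[
f=\sum_{\rho,\rho'\in H}\hat f[\rho,\rho']\,\omega^{\rho\cdot\beta-\rho'\cdot\alpha},\qquad
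g=\sum_{\rho,\rho'\in H}\hat g[\rho,\rho']\,\omega^{-\rho\cdot\beta+\rho'\cdot\alpha}.
\]
By orthogonality of characters, the first term on the right of~\eqref{eq:identity} equals $\sum_{\rho,\rho'}\hat f[\rho,\rho']\,\hat g[\rho,\rho']$.

Consider a summand of $f$ with $c'\ne c$. Its coefficient $x_{c',\kappa_{c'}(I)}[e,e']$ does not depend on $\beta$. By Lemma~\ref{lem:freq}, the summand is therefore a function of $\alpha$ times $\omega^{\rho\cdot\beta}$ for some $\rho\in R$. It contributes to $\hat f$ only on $R\times H$. A summand with $c'=c$ equals $x_{c,i}[e,e']\,\chi_{c,e,e'}(I_0,J_0)\,\omega^{e\cdot\beta-e'\cdot\alpha}$. Hence
\[
\hat f=0\text{ on }E\times R,\qquad \hat f[e,e']=x_{c,i}[e,e']\,\chi_{c,e,e'}(I_0,J_0)\text{ on }E\times E.
\]
Symmetrically, the summands of $g$ with $c'\neq c$ contribute to $\hat g$ only on $H\times R$, so
\[
\hat g=0\text{ on }R\times E,\qquad \hat g[e,e']=y_j[e,e']\,\chi_{c,e,e'}(I_0,J_0)^{-1}\text{ on }E\times E.
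\]
The sum of $\hat f\hat g$ is thus $\langle x_{c,i},y_j\rangle$ over $E\times E$, and zero over $E\times R$ and $R\times E$. Let $x'$ and $y'$ be the restrictions of $\hat f$ and $\hat g$ to $R\times R$.
\end{proof}

\subsection{The Data Structure}

\begin{proof}[Proof of Theorem~\ref{thm:ip}]
Let $p\ge64$ be the least power of two with $p\ge128k\log p$, so that $p=\cO(k\log k)$. Let $w=\lfloor\log t/(2\log p)\rfloor$. For large enough $C_0$ we have $t\ge p^2$. Hence $w\ge1$ and
\begin{equation}\label{eq:saving}
p^{2w}\le t\le p^{4w},\qquad L/p^{2w}\ge p^{8kw-2w}\ge t^k.
\end{equation}
Since $k\le\log N_1$, Fact~\ref{fact:primes} applies with $M=N_1+N_2$. It therefore suffices to solve the problem over $\cO(1)$ prime fields that contain a primitive $p$-th root of unity.

\emph{One step.} Consider an instance with $n_1$ left and $n_2$ right vectors of dimension $d'>p^{2w}$, where $LK\mid n_1$ and $K\mid n_2$. After padding with zeros, cut every vector into $d_0=\lceil d'/|E|^2\rceil\le2d'/|E|^2$ slices of dimension $|E|^2$. Arrange the left vectors in batches of $LK$ and the right vectors in batches of $K$. For each pair of batches, apply Lemma~\ref{lem:identity} to every slice and add up the results.

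For every pair of batches and every $(I,J)\in\Gamma^2$, we store the sum of $f(I,J)g(I,J)$ over the slices. For fixed $(I,J)$, these sums form the product of an $\frac{n_1}{LK}\times d_0$ and a $d_0\times\frac{n_2}{K}$ matrix. By~\eqref{eq:saving}, the number of stored values is
\[
|\Gamma|^2\,\frac{n_1n_2}{LK^2}=\frac{p^{2w}}{L}\,n_1n_2\le\frac{n_1n_2}{t^k}.
\]
For every $(c,i,j)$ we create a child instance. It has one left vector for each left batch, namely the concatenation of the vectors $x'$ over the slices, and likewise one right vector for each right batch. By~\eqref{eq:sizes}, its dimension is
\[
|R|^2d_0\le\tfrac{32}{9}\cdot16^{-w}d'\le d'/4^w.
\]
The $LK^2$ children together have $n_1n_2$ left--right pairs, just like their parent.

\emph{Recursion.} We repeat this step until the dimension is at most $p^{2w}$, and then store the vectors themselves. The depth is at most $h=\lceil\log d/(2w)\rceil\le(\log d)/w$, so $|\Gamma|^h\le d^{128p\log p}$. To ensure divisibility, we first pad $N_1$ and $N_2$ to multiples of $(LK)^h\le|\Gamma|^{2h}$. For large enough $C_0$, this at most doubles them.

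There are $|\Gamma|^{\cO(h)}$ instances in total. The code and all coefficients in Lemma~\ref{lem:identity} are computed in $|\Gamma|^{\cO(1)}$ time. Evaluating the linear forms takes $(N_1+N_2)d\,|\Gamma|^{\cO(1)}$ time per instance. We compute the matrix products using~\eqref{eq:mm}; at each depth, they have $\cO(N_1N_2/t^k)$ entries in total. The construction time is thus
\[
\tO\big(N_1N_2/t^k+(N_1+N_2)\,d^{\cO(p\log p)}\big).
\]
As $p\log p=\cO(k\log^2k)$ and $t^k\le d^k$, the first term dominates for large enough $C_0$.

\emph{Queries.} We tabulate the elements of every coset. By~\eqref{eq:identity}, a query adds up $p^{2w}\le t$ stored values and continues in a single child. At a leaf, it computes an inner product of dimension at most $t$. This takes $\cO(t\log d)$ time.
\end{proof}

\section{A Trade-off in the Number of Wildcards}\label{sec:wild}

We now prove Theorem~\ref{thm:wild}. Let $s=t^{k+2}$ and $W=2s^2$. For large enough $C$, we have $s^2\le D$. The oracle will handle extensions shorter than $W$. We will show that a longer extension either is found by one $\LCE$ query or passes through one of only $\cO(nD/s)$ pairs of positions, whose answers we can afford to store.

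\subsection{Short Extensions}

\begin{lemma}\label{lem:short}
After $\tO(nD/s)$-time preprocessing, given a wildcard position $i$ and any position $j$, we can compute $\min(W,\LCEW(i,j))$ in $\cO(t)$ time.
\end{lemma}
\begin{proof}
Extend $T$ with zeros. For each wildcard position $i\le n$ and each $h\in[1\dd W]$, create the left vector $\phi(T[i])\cdots\phi(T[i+h-1])$, padded with zeros to dimension $d=3W$. For each $j\le n$, create the right vector $\psi(T[j])\cdots\psi(T[j+W-1])$. Adding zero vectors if necessary, we have $N_1=DW$ and $N_2=n$.

Apply Theorem~\ref{thm:ip} with time parameter $\sqrt t$ and exponent $k_0=6k+14$. Its hypotheses hold for large enough $C$. Indeed, $\sqrt t\ge C_0k_0^3$ because $k\le\log n$, and $d^{C_0k_0\log^2k_0}=t^{\cO((k\log k)^2)}\le D$. The saving is $t^{3k+7}\ge Ws$, so the construction takes $\tO(nD/s)$ time. This also covers writing down the vectors.

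By Fact~\ref{fact:cc}, one inner product tells whether $T[i\dd i+h)\sim T[j\dd j+h)$. A binary search over $h\le\min(W,n+1-\max(i,j))$ takes $\cO(\sqrt t\log^2n)=\cO(t)$ time.
\end{proof}

\subsection{Stored Pairs}

We form a string $\hT$ by replacing the wildcards of $T$ with letters, from left to right. A wildcard at position $i\le s$ becomes the letter $1$. For a wildcard at position $i>s$, we set $\hT[i]=\hT[i-\pi]$, where $\pi\le s$ is the smallest period of $\hT[i-s\dd i)$. This takes $\cO(ns)$ time. Fragments that are equal in $\hT$ match in $T$.

Call every $s$-th wildcard of $T$ \emph{selected}. A pair of positions $(i,j)$ with $T[i]=\wild$ is \emph{stored} if
\begin{enumerate}
\item[(a)] $i$ is selected, or
\item[(b)] $i,j>s$, $\hT[i-s\dd i)=\hT[j-s\dd j)$, and $\hT[i]\ne\hT[j]$.
\end{enumerate}

\begin{lemma}\label{lem:pairs}
There are $\cO(nD/s)$ stored pairs, and they can be listed in $\tO(nD/s)$ time.
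\end{lemma}
\begin{proof}
This is clear for type (a). For type (b), fix $i$, and let $\pi$ be the smallest period of $X=\hT[i-s\dd i)$. Suppose that $(i,j)$ and $(i,j')$ both have type (b) and that $j<j'\le j+s/2$. Then $j'-j$ is a period of $X$, so $\pi\le s/2$. Both $j$ and $j-\pi$ therefore lie in the occurrence $\hT[j'-s\dd j')$ of $X$. It follows that
\[
\hT[j]=\hT[j-\pi]=\hT[i-\pi]=\hT[i],
\]
a contradiction. Hence each $i$ has $\cO(n/s)$ partners $j$ of type (b).

To list them, sort the positions $j>s$ by $\hT[j-s\dd j]$, in $\tO(ns)\subseteq\tO(nD/s)$ time. The partners of $i$ form the interval that agrees with $i$ on the first $s$ letters, minus the interval that agrees with it on all $s+1$ letters.
\end{proof}

\paragraph{The data structure.}
We keep the structure of Lemma~\ref{lem:short}, a constant-time $\LCE$ structure for $\hT$, and a sorted array of the stored pairs with their $\LCEW$ values. For every position, we also keep the next wildcard, the next selected wildcard, and the number of preceding wildcards.

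\subsection{Answering Queries}

Given $(i,j)$, let $r$ be the least offset at which $T[i+r]$ or $T[j+r]$ is a wildcard, or $\infty$ if there is none. If $\LCE_{\hT}(i,j)<r$, this value is the answer. Otherwise the answer is $r+\LCEW(i+r,j+r)$. By symmetry, it remains to handle queries with $T[i]=\wild$ and $j\le n$.

We first apply Lemma~\ref{lem:short}. If the result is less than $W$, we are done. Otherwise the windows $T[i\dd i+W)$ and $T[j\dd j+W)$ match. If one of them contains a selected wildcard, say at offset $r$, then we return $r+\LCEW(i+r,j+r)$ using a stored pair of type (a).

In the remaining case, the two windows contain fewer than $2s$ wildcards in total. Divide the offsets $[W]$ into $2s$ cells of length $s$. If an interval of cells contains fewer wildcards than cells, counting both windows, then so does one of its halves. In $\cO(\log s)$ time we thus find a cell without wildcards on either side. Let $r$ be its first offset. Since the windows match, they are equal on this cell, and so
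\[
r':=r+\LCE_{\hT}(i+r,j+r)\ge r+s.
\]
We have $\LCEW(i,j)\ge r'$. If $\max(i,j)+r'=n+1$, or if neither $T[i+r']$ nor $T[j+r']$ is a wildcard, the answer is $r'$. Otherwise $i+r'$ and $j+r'$ form, in some order, a stored pair of type (b), and we add its value to $r'$. The whole query takes $\cO(t+\log n)=\cO(t)$ time.

It remains to compute the stored values. We process the stored pairs by decreasing $i+j$. As $T[i]=\wild$, we have $\LCEW(i,j)=1+\LCEW(i+1,j+1)$, and the latter query consults only pairs that were already processed. The total construction time is $\tO(nDt/s)=\tO(nD/t^{k+1})$. Since $t\ge\log^Cn$, this is $\cO(nD/t^k)$, which proves Theorem~\ref{thm:wild}.

\section{A Trade-off in the Number of Groups}\label{sec:groups}

We turn to Theorem~\ref{thm:groups}. For finite sequences $A$ and $B$, indexed from $0$ and extended with zeros, define their \emph{correlation} by
\[
(A\star B)[z]=\sum_xA[x]\,B[x+z].
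\]
By Fact~\ref{fact:cc}, three entries of correlations decide whether a pattern occurs at a given position. We first develop two data structures for such entries.

\subsection{Sketching a Correlation}

A decomposition of a matrix into a low-rank part and a sparse part gives a data structure that stores a short sketch next to its input~\cite{DGW19,NR20}. The saving in Fact~\ref{fact:dl} is too small for our purpose. We therefore use it only for a constant $q$ and take a Kronecker power; such expansions are familiar from the study of rigidity, see, e.g.,~\cite{Alm21}.

\begin{lemma}\label{lem:fourier}
For every $\delta\in(0,1)$, there are an integer $b\ge4^{1/\delta}$ and a number field $\K$ with the following property. Let $F$ be the Fourier matrix of order $q=2b$, and let $a=b^k$ with $k\ge1$. There is a linear map $\sigma$ that sends each $v\in\K^{q^k}$ to a vector with at most $a/2^k$ entries, such that every entry of $F^{\otimes k}v$ is a fixed linear combination of $\cO(a^\delta)$ entries of $v$ and $\sigma(v)$. Computing $\sigma(v)$ takes $\tO(a^{1+\delta})$ operations, and listing one combination takes $\tO(a^\delta)$ operations.
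\end{lemma}
\begin{proof}
Let $\theta=\delta/8$ and $\eta=8^{-1/\theta}$. For a sufficiently large $b\ge4^{1/\delta}$, Fact~\ref{fact:dl} gives $F=UV+S$, where $U$ has $r\le\eta q$ columns and each row of $S$ has at most $q^\theta$ non-zero entries. Once the support of $S$ is fixed, this is a system of polynomial equations with algebraic coefficients. By the Nullstellensatz, it has an algebraic solution. Let $\K$ be generated by the entries of $F$ and of this solution.

Let $j=\lceil\theta k\rceil$. Expand $F^{\otimes k}$ by replacing its factors with $UV+S$ from left to right, and stop expanding a term as soon as it has $j$ factors $UV$. We obtain at most $2^k$ terms.

A stopped term can be written as $M_1M_2$. Here $M_1$ is the Kronecker product with $U$ at those $j$ positions and identity matrices elsewhere, and $M_2$ is the term with each $UV$ replaced by $V$. We include $M_2v$ in $\sigma(v)$. It has $r^jq^{k-j}\le\eta^{\theta k}q^k=(q/8)^k$ entries, so $\sigma(v)$ has at most $(q/4)^k=a/2^k$ entries. Each row of $M_1$ has at most $q^j$ non-zero entries.

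Every other term has fewer than $j$ factors $UV$, and its remaining factors equal $S$. Each of its rows has at most $q^{j+\theta k}$ non-zero entries, and we apply that row to $v$ directly. Since $q\le b^2$ and $2\le b^{\delta/2}$, an entry of $F^{\otimes k}v$ uses at most $2^kq^{2\theta k+1}\le qa^\delta$ values in total. Each coefficient is a product of $k$ matrix entries.

Finally, we apply each $M_2$ one factor at a time. This takes $\cO(2^kkq^{k+1})=\tO(4^ka)\subseteq\tO(a^{1+\delta})$ operations overall.
\end{proof}

The matrices $U,V,S$ depend only on $\delta$ and are part of the algorithm. We represent elements of $\K$ by their coordinates in a fixed $\mathbb Q$-basis containing $1$. All numbers that arise below have a common denominator of size $2^{\cO(k)}$ and numerators of size $a^{\cO(1)}$, so each operation takes constant time.

\begin{lemma}\label{lem:sketch}
For every $\delta\in(0,1)$, there are an integer $b\ge2$ and a constant $\gamma>0$ such that the following holds for every power $a>1$ of $b$. Let $A\in\Z^a$ and $B\in\Z^{2a-1}$.
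\begin{enumerate}
\item[(i)] If the entries have magnitude $a^{\cO(1)}$, then in $\tO(a^{1+\delta})$ time we can compute a sketch of $\cO(a^{1-\gamma})$ words. Given the sketch, random access to $A$ and $B$, and $z\in[a]$, we can compute $(A\star B)[z]$ in $\tO(a^{2\delta})$ time.
\item[(ii)] There are an integer $\Delta>0$ and bilinear forms $V_1,\dots,V_M$, with $M=\cO(a^{1-\gamma})$, such that for each $z\in[a]$ there is an identity
\begin{equation}\label{eq:rule}
\Delta\cdot(A\star B)[z]=\sum_{\mu=1}^M\lambda_{z,\mu}V_\mu(A,B)+\sum_{r=1}^{\varrho}f_{z,r}(A)\,g_{z,r}(B),
\end{equation}
where $\varrho=\cO(a^\delta)$ and the $f_{z,r},g_{z,r}$ are linear forms. All coefficients, including $\Delta$, are integers of magnitude $a^{\cO(1)}$ and can be computed in $a^{\cO(1)}$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:fourier}, and let $\gamma=1/\log b$, so that $a/2^k=a^{1-\gamma}$. For $\mathbf x\in[q]^k$, let $\mathrm{val}(\mathbf x)=\sum_{i\in[k]}x_ib^i$. Define $\tilde B[\mathbf x]=B[\mathrm{val}(\mathbf x)]$. Define $\tilde A[\mathbf x]=A[\mathrm{val}(\mathbf x)]$ for $\mathbf x\in[b]^k$, and $\tilde A[\mathbf x]=0$ otherwise.

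Let $\mathbf z\in[b]^k$ be the vector of digits of $z$. Adding two vectors of $[b]^k$ never wraps around modulo $q=2b$. Hence $(A\star B)[z]=\sum_{\mathbf x\in\Z_q^k}\tilde A[\mathbf x]\tilde B[\mathbf x+\mathbf z]$, and the convolution theorem gives
\[
q^k(A\star B)[z]=(F^{\otimes k}\Pi)[\mathbf z],\qquad\text{where }\ \Pi[\xi]=(F^{\otimes k}\tilde A)[\xi]\cdot(F^{\otimes k}\tilde B)[-\xi].
\]

For (i), store $\sigma(\tilde A)$, $\sigma(\tilde B)$, and $\sigma(\Pi)$. A query needs $\cO(a^\delta)$ entries of $\sigma(\Pi)$ and $\Pi$. Each entry of $\Pi$ is obtained in $\tO(a^\delta)$ time by two further uses of Lemma~\ref{lem:fourier}.

For (ii), note that each entry of $\sigma(\Pi)$ is a bilinear form in $(A,B)$, and each entry of $\Pi$ is a product of two linear forms. This gives~\eqref{eq:rule} over $\K$. Expand all coefficients in the fixed basis of $\K$, and keep the coordinate of $1$ on both sides. The result is an identity over $\mathbb Q$ in which $M$ and $\varrho$ have grown by constant factors. It remains to clear denominators.
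\end{proof}

\subsection{Many Patterns and One Text}

Part (i) of Lemma~\ref{lem:sketch} saves space but not construction time, and it requires polynomial query time. To remove both limitations, we apply part (ii) recursively and finish with the oracle of Theorem~\ref{thm:ip}.

\begin{lemma}\label{lem:many}
For every $\eta\in(0,1)$ there is $\beta>0$ with the following property. Let $A_1,\dots,A_m\in\Z^\ell$ and $B\in\Z^n$ have entries of magnitude $n^{\cO(1)}$, where $m=\cO(n)$ and $\ell\le n$, and let $1\le t\le n$. In time
\[
\tO\big(mn/t^\beta+(m\ell+n)n^\eta\big)
\]
we can construct a data structure that returns $(A_i\star B)[z]$, for any $i$ and any $z\in[n]$, in $\cO(t\log n)$ time.
\end{lemma}
\begin{proof}
Let $\delta$ be $\eta$ divided by a sufficiently large absolute constant. Below, exponents written as $\cO(\delta)$ hide only absolute constants. Take $b$ and $\gamma$ from Lemma~\ref{lem:sketch}. Choose $\theta\in(0,\delta]$ so that the identities~\eqref{eq:rule} can be computed in $\cO(n)$ time whenever $a\le n^\theta$. Let $a$ be the largest power of $b$ with $a\le t^\theta$, and let $\beta=\theta\gamma$.

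If $a$ is bounded by a constant or $a\ell>n$, we can afford to tabulate all answers in $\tO(mn)$ time. So assume that $a\ell\le n$, that $a\ge8C_0$, and that $\varrho\le a^{2\delta}$. Pad the patterns to length $a^h\le a\ell$, and pad the text to a length $n_0\le2n$ divisible by $a^h$.

We consider a more general kind of instance. An instance of \emph{shape} $(\ell',n',d)$, with $\ell'\mid n'$, has $m$ patterns of length $\ell'$ and a text of length $n'$. Their entries are vectors in $\Z^d$, and the products in $\star$ are inner products. The input has shape $(a^h,n_0,1)$.

\emph{Tabulating an instance.} All $mn'$ answers of an instance can be computed in time
\begin{equation}\label{eq:full}
\tO\big(mn'+(m\ell'+n')d^{11}\big).
\end{equation}
To see this, cover the text by $n'/\ell'$ windows of length $2\ell'-1$ that start at multiples of $\ell'$. The answers for one pattern and one window are coefficients of a sum of $d$ products of polynomials, of degree less than $3\ell'$. Working modulo $\cO(1)$ primes in $(3n,6n]$, we evaluate all polynomials at $3\ell'$ points. For each point we multiply an $m\times d$ by a $d\times(n'/\ell')$ matrix using~\eqref{eq:mm}. We then interpolate.

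\emph{One step.} Suppose that $\ell'>1$. Let $A_i^{(u)}[x]=A_i[ax+u]$ for $u\in[a]$, and let $B^{(u)}[x]=B[ax+u]$ for $u\in[2a-1]$. For $z\in[a]$ and $z'\in[n'/a]$, we have
\[
(A_i\star B)[az'+z]=\sum_{u\in[a]}\big(A_i^{(u)}\star B^{(u+z)}\big)[z'].
\]
The right-hand side is a correlation of length $a$ in which multiplication is replaced by the bilinear operation $\star$. Hence~\eqref{eq:rule} applies to it. Each $V_\mu$ is a sum of at most $a$ products of linear forms. Concatenating the vectors of these products yields an instance of shape $(\ell'/a,n'/a,ad)$, and we tabulate these $M$ instances. For each $z\in[a]$, the second sum in~\eqref{eq:rule} likewise yields a child instance of shape $(\ell'/a,n'/a,\varrho d)$, on which we recurse.

\emph{Cost of the steps.} At depth $j$ there are $a^j$ instances of shape $(a^{h-j},n_0/a^j,\varrho^j)$, where $\varrho^j\le a^{2\delta h}\le n^{2\delta}$. Each step multiplies magnitudes by $a^{\cO(1)}$, so they remain $n^{\cO(1)}$. Since $a\le n^\delta$, writing down all instances takes $(m\ell+n)n^{\cO(\delta)}$ time. By~\eqref{eq:full} and $M/a=\cO(a^{-\gamma})$, the tables at each depth are computed in time
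\[
\tO\big(mn/a^\gamma+(m\ell+n)n^{\cO(\delta)}\big).
\]

\emph{Leaves.} Each of the $a^h$ leaves asks for inner products between $m$ left and $n_0/a^h$ right vectors. Pad them to dimension $d=\lceil n^{2\delta}\rceil\ge a$. If both sides have at least $d^{2C_0}$ vectors, we apply Theorem~\ref{thm:ip} with $k=2$ and time parameter $a$. Otherwise we compute all products naively, in $\cO((m+n_0/a^h)d^{2C_0+1})$ time. The total over all leaves is $\tO(mn/a^2+(m\ell+n)n^{\cO(\delta)})$. As $a>t^\theta/b$, the construction time is as claimed.

\emph{Queries.} A query follows one path to a leaf and reads $M=\cO(a)$ table entries at each step. Together with the query at the leaf, this takes $\cO(a\log n)\subseteq\cO(t\log n)$ time.
\end{proof}

\subsection{Answering Queries}

Our query algorithm follows the plan of~\cite{BBCES}, with their table of jumps replaced by a binary search. Let $m=\lceil G/t\rceil$. Cut $T$ after every $t$-th group, and also after every $\lceil n/m\rceil$-th position. This yields $\cO(m)$ \emph{pieces}, each of length at most $\lceil n/m\rceil$ and intersecting at most $t$ groups. Number them from $0$. A \emph{block} is the concatenation of the pieces whose numbers form a dyadic interval $[v2^u\dd(v+1)2^u)$. A \emph{block test} asks whether a given block matches the fragment of $T$ starting at a given position. The test fails if that fragment would run past the end of $T$.

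\begin{lemma}\label{lem:blocks}
With $\cO(n)$ space and $\tO(n)$ preprocessing time, an $\LCEW$ query can be answered using $\cO(\log n)$ block tests and $\cO(t+\log n)$ additional time.
\end{lemma}
\begin{proof}
We advance two pointers in parallel along the common extension and stop at a mismatch or at the end of $T$. A \emph{scan} advances them until one pointer leaves its current piece. By Fact~\ref{fact:kangaroo}, it takes $\cO(t)$ time. That pointer is then at the start of a piece, and we make a \emph{jump} on its side: we advance over as many whole pieces of that side as match. To do so, we split the remaining pieces into $\cO(\log n)$ blocks, test them from left to right, and descend by halving into the first one that fails. We alternate scans and jumps.

If the query continues after a jump, then the piece that starts at the jumping pointer does not match in full. That pointer never leaves this piece. Hence each side jumps at most once, and there are at most three scans.
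\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We may assume that $\eps<1$. If $t<\log^2n$, the claim follows from~\cite[Theorem~1]{BBCES}. Otherwise, by Lemma~\ref{lem:blocks}, it suffices to support block tests in $\cO(t/\log n)$ time.

\emph{Case 1: $m\ge n^{\eps/2}$.} Take $\beta$ from Lemma~\ref{lem:many} for $\eta=\eps/6$. Decreasing it if necessary, assume that $\beta\le\eps/6$, and let $s=t^\beta\le n^{\eps/6}$. There are $\cO(m/s)$ blocks with more than $s$ pieces. We tabulate their tests by Fact~\ref{fact:cc}, in $\tO(nm/s)$ time.

The other $\cO(m)$ blocks have length $\cO(sn/m)$, and we pad them with zeros to a common length. We apply Lemma~\ref{lem:many} with time parameter $t/\log^2n$, once for each of the three coordinates of $\phi$ and $\psi$. A test then takes $\cO(t/\log n)$ time. The construction time, and hence the space, is $\tO(nm/s+sn^{1+\eps/6})$. Since $s^2n^{\eps/6}\le m$, this is $\tO(nm/s)=\tO(nG/t^{1+\beta})$.

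\emph{Case 2: $m<n^{\eps/2}$.} Here $t\ge G/m>n^{\eps/2}$. Use Lemma~\ref{lem:sketch}(i) with $\delta=\eps/5$, and let $a=\Theta(n)$ be the least power of $b$ that is at least $n$. For every block and each of the three coordinates, store the sketch of the correlation of the block with $T$. Random access to both sequences is provided by $T$ itself. A test takes $\tO(n^{2\eps/5})\subseteq\cO(t/\log n)$ time. The sketches occupy $\cO(mn^{1-\gamma})\subseteq\cO(nG/t^{1+\gamma})$ space and are computed in $\tO(mn^{1+\eps/5})\subseteq\cO(n^{1+\eps})$ time.

The theorem follows with $c=\min(\beta,\gamma)$.
\end{proof}

In Case 2, the working space of the construction may exceed the size of the finished data structure.

\section{Applications}\label{sec:applications}

\begin{lemma}\label{lem:batch}
For every $\eps>0$ there is $\alpha>0$ such that, if $k\ge1$ and $G/k\ge n^\eps$, then any sequence of $\cO(nk)$ $\LCEW$ queries can be answered online in $\cO(nk(G/k)^{1/2-\alpha})$ time, including preprocessing.
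\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:groups} with $\eps/3$ in place of $\eps$ and with $t=\lceil(G/k)^{1/(2+c)}\rceil\ge n^{\eps/3}$. The total time is $\tO(n^{1+\eps/3}+nG/t^{1+c}+nkt)=\tO(nkt)$, and $1/(2+c)<1/2$.
\end{proof}

The \emph{prefix array} of $T$ lists $\LCEW(1,j)$ for all $j$. We refer to~\cite{IR16} for the quantum and deterministic border and period arrays. A \emph{palindrome} is a fragment that matches its reverse. In \emph{pattern matching with $k$ errors}, we must report the end positions of the fragments of a text that match a pattern after at most $k$ edits.

\begin{corollary}\label{cor:apps}
For every $\eps>0$ there is $\alpha>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Given a string of length $n$ with $G\ge n^\eps$ groups, we can compute its prefix array, its quantum and deterministic border and period arrays, and its maximal palindromes in $\cO(nG^{1/2-\alpha})$ time.
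\item[(ii)] Given a pattern and a text of total length $n$ with $G\ge kn^\eps$ groups in total, we can solve pattern matching with $k\ge1$ errors in $\cO(n\sqrt{Gk}\,/(G/k)^\alpha)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
The prefix array takes $n$ queries, and the border and period arrays are obtained from it in $\cO(n\log n)$ time~\cite{IR16}. The maximal palindrome at each centre takes one query on the concatenation of $T$ and its reverse, with the answer truncated at the ends of $T$. Pattern matching with $k$ errors reduces to $\cO(nk)$ queries~\cite[Proposition~1]{Aku95}. In each case we apply Lemma~\ref{lem:batch}.
\end{proof}

Unlike the algorithm of~\cite{BBCES} for the arrays, ours does not run in linear space. For $G<\sqrt n$, their data structure answers $\cO(n)$ queries in $\tO(n^{5/4})$ time. Together with part (i), this finds the maximal palindromes of any string with wildcards in $n^{3/2-\Omega(1)}$ time.

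\section{Consequences for the Conditional Lower Bounds}\label{sec:lower}

We finally restate our bounds in the notation of the lower bounds of~\cite{BBCES}.

\begin{corollary}\label{cor:lower}
Let $0<q<g\le1$ be constants. Query time $\cO(n^q)$ can be achieved with space and construction time
\begin{enumerate}
\item[(i)] $\cO(n^{1+g-q-\xi})$ for some $\xi>0$, on strings with $\Theta(n^g)$ groups;
\item[(ii)] $\cO(n^{1+g-kq})$ for every integer $k\ge2$ with $Cq(k\log k)^2<g$, on strings with $\cO(n^g)$ wildcards.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $t=\lceil n^q\rceil$. Part (i) is Theorem~\ref{thm:groups} with $\eps=(g-q)/2$, and part (ii) is Theorem~\ref{thm:wild}.
\end{proof}

By part (i), no lower bound for general data structures can match $nG/t$ at any point with $0<q<g$. The combinatorial lower bound of~\cite{BBCES} is unaffected, since we use fast matrix multiplication. For small $q$, part (ii) with $k=5$ is polynomially below their conditional lower bounds of $n^{1+g-4q-o(1)}$. This means that the two conjectures behind those bounds are false. For 3SUM this is the theorem of~\cite{AV26}. For Strong Set-Disjointness we do not claim it as new, since a saving of $t^k$ for fixed $k$ and sufficiently thin matrices is within reach of their method.

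\end{document}
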